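\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb,paralist}
\renewenvironment{proof}{\noindent{\it Proof}: }{\hfill\qed\smallskip\par}
\newcommand{\eps}{\varepsilon}
\title{Self-Adjusting Binary Search Trees:\\ The Access Lemma Without Locality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\begin{document}
\maketitle

\begin{abstract}
Chalermsook, Goswami, Kozma, Mehlhorn and Saranurak proved the access lemma for self-adjusting binary search trees (BSTs) under two conditions. The leaves of the rearranged search path and the side alternations of the original one must together be linear in number, and the rearrangement must be local. For the sum-of-logs potential, locality is necessary. With a different potential, we replace locality by a tail bound: at most an $m^{-1+o(1)}$ fraction of the nodes on the path gain $m$ or more descendants. This
\begin{compactenum}[(i)]
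\item contains their theorem as a special case, and
\item shows that Sleator's path-balance heuristic has the optimal amortized cost $O(\log n)$, improving the bound $O(\log n\cdot 2^{\log^* n}(\log^* n)^2)$ of Dorfman et al., and that it has the static optimality, static finger and working set properties.
\end{compactenum}
Some tail bound is needed: the first condition alone allows amortized cost $\Omega(\sqrt n)$. Any tail that tends to zero gives polylogarithmic cost, and so does a linear number of leaves with no further assumption.
\end{abstract}

\section{Introduction}

We study BST algorithms on $n$ keys that serve an access to $s$ by replacing the search path $P$ with a tree $A$ on the same nodes, the \emph{after-tree}. The cost of the access is $|P|$. We do not insist that $s$ be the root of $A$. A \emph{side alternation} is an edge of $P$ whose endpoints lie on different sides of $s$, and $z$ denotes their number.

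Let $w$ assign positive weights to the keys, with sum $W$ and minimum $w_{\min}$. An algorithm satisfies the \emph{access lemma}~\cite{ST85} if there is a potential $\Phi$ with values between $0$ and $O(n(1+\log (W/w_{\min})))$ such that every access, turning $T$ into $T'$, obeys
\[ |P|\le \Phi(T)-\Phi(T')+O\Bigl(1+\log\frac{W}{w(s)}\Bigr). \]
Extending earlier work~\cite{Sub96,GM04}, Chalermsook et al.~\cite{CGKMS} proved the access lemma when $s$ becomes the root, $A$ has $\Omega(|P|-z)$ leaves, and the rearrangement is \emph{local}. Locality means that the path in $A$ to any key larger (smaller) than $s$ has $O(1)$ right (left) edges. They also showed that the sum-of-logs potential of Sleator and Tarjan can work only for local algorithms, and asked whether another potential can handle non-local ones.

The standard non-local example is Sleator's \emph{path-balance} heuristic, in which $A$ is a balanced tree. Balasubramanian and Raman~\cite{BR95} bounded its amortized cost by $O(\log n\log\log n/\log\log\log n)$. The best bound we know of is $O(\log n\cdot2^{\log^*n}(\log^*n)^2)$, by Dorfman et al.~\cite{DKKPZ}, who save one factor $\log^* n$ if $s$ is made the root and leave $O(\log n)$ as an open problem. For the related multipass pairing heap, Sinnamon and Tarjan~\cite{SiT} have since proved an $O(\log n)$ bound.

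We measure non-locality node by node. If $v\in A$ is not an ancestor of $s$ in $A$, its \emph{gain} $g(v)$ is the number of nodes of $P$ that are descendants of $v$ in $A$ but were not in $P$. The ancestors of $s$ in $A$, including $s$, are assigned gain $|P|$.

\begin{theorem}\label{thm:main}
Fix $\eps>0$ and a function $\varphi(m)=m^{-1+o(1)}$. Suppose that in every access
\begin{compactenum}[(i)]
\item the number of leaves of $A$ plus $z$ is at least $\eps|P|$, and
\item for every $m\ge1$, at most $\varphi(m)|P|$ nodes of $A$ have gain at least $m$.
\end{compactenum}
Then the algorithm satisfies the access lemma. It has $O(\log n)$ amortized cost and the static optimality, static finger and working set properties.
\end{theorem}

Locality forces the average gain to be $O(1)$, so Theorem~\ref{thm:main} contains the theorem of~\cite{CGKMS}. It also settles the cost of path-balance.

\begin{corollary}\label{cor:pb}
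Path-balance satisfies the access lemma and has all the properties listed in Theorem~\ref{thm:main}. This holds whether $A$ is a complete balanced tree or consists of the root $s$ and two balanced subtrees.
\end{corollary}

One would like to delete condition (ii) altogether. This is impossible.

\begin{theorem}\label{thm:lower}
For infinitely many $n$ there is an algorithm with amortized cost $\Omega(\sqrt n)$ whose after-trees depend only on the search path, have root $s$, and have $\Omega(|P|-z)$ leaves. In particular, it satisfies (i).
\end{theorem}

Between these two results we prove a weaker upper bound.

\begin{theorem}\label{thm:polylog}
Suppose that either (a) every after-tree has at least $\eps|P|$ leaves, or (b) conditions (i) and (ii) hold for some $\varphi$ with $\varphi(m)\to0$. Then $N$ accesses cost $O((N+n)\log^c n)$, where $c$ depends only on $\eps$ and, in case (b), on $\varphi$.
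\end{theorem}

We do not know whether $c=1$ is possible in Theorem~\ref{thm:polylog}.

Our proofs borrow from two sources. The ternary view of a BST, its heavy paths, and the use of their bends to pay for side alternations come from the analysis of splay trees by Chmel et al.~\cite{CHH}. Applying a concave function to the logarithmic weight ratios of edges, and classifying nodes by these ratios, are ideas of Dorfman et al.~\cite{DKKPZ}. Such a potential misses the steps that combine two subtrees with very different ratios. Our main new tool is a second potential that pays for those steps.

In \S\,\ref{sec:anchors} we reduce the analysis to counting certain nodes of $A$, called anchors. The two potentials are the subject of \S\,\ref{sec:drops} and \S\,\ref{sec:runs}. Theorem~\ref{thm:main} and Corollary~\ref{cor:pb} are proved in \S\,\ref{sec:access}, and Theorems~\ref{thm:lower} and~\ref{thm:polylog} in \S\,\ref{sec:nec}.

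\paragraph{Notation:} We write $k=|P|$, and $\log$ has base two. For a potential $F$ we write $\Delta F=F(T)-F(T')$ for its \emph{decrease}. Constants may depend on $\eps$ and $\varphi$. We make no attempt to keep them small.

\section{Pieces, Anchors and Bends}\label{sec:anchors}

We give every key $v$ three children: its left child, a new leaf $\hat v$, and its right child. Empty subtrees become leaves, called \emph{gaps}. Suppose that each key designates one child as \emph{heavy}, by a rule that looks only at its subtree. The other two children are \emph{light}. The edges to heavy children form \emph{heavy paths}. The \emph{top} of a heavy path is a light node or the root.

Fix an access to $s$. The \emph{access path} is $P$ followed by $\hat s$. The \emph{pieces} are $\hat s$ and the $2k$ subtrees hanging off the access path. We identify a piece with its root and order the pieces from left to right. As we move away from $s$ on either side, their parents in $T$ move weakly upwards along $P$. The tree $T'$ consists of $A$ with the same pieces attached.

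If $v\in A$ is not an ancestor of $s$ in $A$, its subtree lies on one side of $s$. It then has an \emph{inner} child, towards $s$, and an \emph{outer} child, away from $s$. The gain $g(v)$ is the number of nodes of $A$ in the subtree of the outer child.

Following heavy edges of $T'$ downwards from a piece or a node of $A$, we reach a piece, its \emph{leader}. A node of $A$ is an \emph{anchor} if its heavy child in $T'$ is a piece. Let $\alpha$ be the number of anchors. Every leaf of $A$ is an anchor, and every heavy path that meets $A$ contains exactly one anchor.

A \emph{bend} is a heavy edge between two keys, one of which has a heavy left child and the other a heavy right child. Let $B(T)\le n$ be the number of bends.

\begin{lemma}\label{lem:bends}
Suppose that (i) holds, and let $m$ be a positive integer such that at most $\eps k/4$ nodes have gain at least $m$. If the access path has $h$ light nodes, then
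\[ \eps k/2\le \Delta B+2h+(2m+2)\alpha . \]
\end{lemma}
\begin{proof}
Bends inside pieces do not change. At a side alternation, $P$ leaves the two endpoints in opposite directions. This is a bend unless one of the two steps goes to a light child. So at least $z-2h$ bends of $T$ have their upper node in $P$.

Now consider the bends of $T'$ with upper node in $A$. At most $\alpha$ of them have an anchor as upper node. Each of the others has both ends in $A$, and contains an \emph{outward} node: an ancestor of $s$, or a node whose outer child is heavy. An outward node with $j$ nodes of $A$ below it on its heavy path has gain at least $j$. Hence each heavy path has at most $m$ outward nodes of gain less than $m$, and there are at most $m\alpha+\eps k/4$ outward nodes in all. Each lies in at most two bends. Therefore
\[ z\le\Delta B+2h+(2m+1)\alpha+\eps k/2 . \]
Since $A$ has at most $\alpha$ leaves, (i) gives $\eps k\le\alpha+z$, and the lemma follows.
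\end{proof}

\section{Drops and Lifts}\label{sec:drops}

In this section and the next we assume (ii). Give the leaf $\hat v$ weight $w(v)$, and give all gaps a fixed weight $\omega>0$. From now on $w(u)$, for a node $u$ of the ternary tree, is the total weight of the leaves below $u$. The heavy child is the child of largest weight, the leftmost one in case of a tie.

The \emph{drop} of a node $u$ with parent $v$ is $\log(w(v)/w(u))$. The root has drop $0$. Light nodes have drop at least $1$, and heavy nodes have drop less than $2$. Our first potential is
\[ \Gamma(T)=\sum_{u\text{ light}}\mathrm{drop}(u)^{1/4}. \]

For the working set bound we allow the weight of $\hat s$ to change during the access. Weights in $T'$ are denoted by $w'$, and potentials of $T'$ are computed with $w'$. Let $\overline W$ be the larger of the two total weights, including gaps, and let
\[ L=1+\log\frac{\overline W}{\min\{w(\hat s),w'(\hat s)\}} . \]
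The drops on the access path sum to at most $L$. In particular, it has at most $L$ light nodes.

For a piece $y$, let $p(y)$ be its parent in $T$ and $d(y)$ its drop in $T$, except that we set $d(\hat s)=L$. Let $y^*$ be the top of the heavy path through $y$ in $T'$, and let $d'(y)$ be the drop of $y^*$ in $T'$. The nodes $y^*$ are exactly the root of $T'$ and the light children of the nodes of $A$. We say that $y$ is \emph{attached} to the piece $x$ if the parent of $y^*$ has leader $x$.

If $y^*$ has a parent $v$, let $I(y)$ be the set of reals $\ell$ such that
\[ \log w'(y^*)\le\ell<\log w'(v)\quad\text{and}\quad \log w(p(y_1))\le \ell\ \text{ for some piece $y_1$ below $y^*$}. \]
Here ``below'' includes equality. The \emph{lift} $e(y)$ is the length of the interval $I(y)$, and is $0$ if $y^*$ is the root. Lifts bound the harm done by a non-local rearrangement.

\begin{lemma}\label{lem:lift}
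Every piece $y$ satisfies $d'(y)\le d(y)+e(y)$. If $y$ is attached to $x$, then $d'(y)+d'(x)\le d(y)+e(y)+e(x)$.
\end{lemma}
\begin{proof}
For $y=\hat s$, both left-hand sides are at most $L=d(\hat s)$. Let $y\ne\hat s$. The edges above $y^*$ and above $x^*$ (where they exist) span disjoint intervals of logarithmic weights, of lengths $d'(y)$ and $d'(x)$. Both intervals lie above $\log w(y)$. Their parts below $\log w(p(y))$ therefore have total length at most $d(y)$. The remaining parts are contained in $I(y)$ and $I(x)$, because $y$ is below both $y^*$ and $x^*$.
\end{proof}

\begin{lemma}\label{lem:E}
The sum $E=\sum_y e(y)^{1/4}$ over all pieces is $O(k^{3/4}L^{1/4})$.
\end{lemma}
\begin{proof}
We first show, for each integer $m\ge1$, that the pieces $y$ for which $y^*$ has a parent of gain less than $m$ have total lift $O(mL)$. All sets $I(y)$ lie in $[\log w(\hat s),\log\overline W]$, an interval of length at most $L$. This proves the claim if $m>k$. Otherwise the parents in question are not ancestors of $s$, and it suffices to show that each $\ell$ lies in $O(m)$ of the sets $I(y)$.

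Fix $\ell$ and one side of $s$. Call a piece $y_1$ on this side \emph{low} if $\log w(p(y_1))\le\ell$, and \emph{high} otherwise. The low pieces are the ones nearest to $s$. They lie in a subtree of $T$ of weight at most $2^\ell$. Let $\ell\in I(y)$ and let $v$ be the parent of $y^*$. Then $y^*$ has a low piece below it, and $v$ has a high piece below it since $w'(v)>2^\ell$.

If $\hat v$ is low, then all low pieces beyond $\hat v$ lie below the outer child of $v$. As $g(v)<m$, there are at most $m$ choices for $v$. If $\hat v$ is high, then $y^*$ is the inner child of $v$, and the last low piece lies below it. On the path from that piece to the root, only one edge spans $\ell$. This proves the claim.

Now group the pieces $y$ according to the $j\ge0$ for which the parent of $y^*$ has gain in $[2^j-1,2^{j+1}-1)$. By (ii), group $j$ has $O(k2^{-3j/4})$ members. Its total lift is $O(2^jL)$. By H\"older's inequality it contributes
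\[ O\bigl((k2^{-3j/4})^{3/4}(2^jL)^{1/4}\bigr)=O\bigl(k^{3/4}L^{1/4}2^{-5j/16}\bigr) \]
to $E$. Sum over $j$.
\end{proof}

Let $V=\sum_y|d(y)^{1/4}-d'(y)^{1/4}|$. Call a piece $x$ \emph{profitable} if some piece $y$ attached to it has $d'(y)\le d'(x)^{8/7}$. In that case $d'(x)\ge1$.

\begin{lemma}\label{lem:V}
We have $V\le\Delta\Gamma+2E+O(L)$, and
\[ \sum_{x\text{ profitable}}d'(x)^{1/7}\le 7(V+2E). \]
\end{lemma}
\begin{proof}
Drops strictly inside pieces do not change. The other light nodes contribute exactly $\sum_y d'(y)^{1/4}$ to $\Gamma(T')$. They contribute at least $\sum_y d(y)^{1/4}-O(L)$ to $\Gamma(T)$, because apart from $\hat s$ there are at most $L$ heavy pieces, each with drop less than $2$. By Lemma~\ref{lem:lift}, $d'(y)^{1/4}-d(y)^{1/4}\le e(y)^{1/4}$. Hence $\sum_y(d(y)^{1/4}-d'(y)^{1/4})\ge V-2E$, which gives the first claim.

Let $y$ witness that $x$ is profitable, and put $a=d'(x)$ and $b=d'(y)\le a^{8/7}$. By concavity and Lemma~\ref{lem:lift},
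\[ \frac{a^{1/7}}7\le\frac{a}{4(a+b)^{3/4}}\le(a+b)^{1/4}-b^{1/4}\le d(y)^{1/4}-d'(y)^{1/4}+e(y)^{1/4}+e(x)^{1/4}. \]
Different pieces $x$ have different witnesses, so summing gives the second claim.
\end{proof}

\section{Runs}\label{sec:runs}

Lemma~\ref{lem:V} does not pay for an anchor whose heavy child collects only pieces of much larger drop than its own. Such pieces end up next to each other along a heavy path, and our second potential rewards this. The reward cannot be collected again soon, since a long row of pieces with large drop has only two ends at which it meets pieces with small drop.

We use two constants, $0<\beta\le1$ and $\tau_0\ge2^{16/\beta}$, to be chosen later. For a threshold $\tau\ge\tau_0$ put
\[ M=\tau^{1/16},\qquad \sigma=\tau^{7/8}. \]
The following notions depend on $\tau$.

\begin{compactitem}
\item A node is \emph{far} if its drop exceeds $\tau$. Far nodes are light. A key is \emph{plain} if both its light children are far.
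\item A \emph{run} is a maximal sequence of consecutive plain keys on a heavy path. It is \emph{open} if it contains the top of that path and the top has drop greater than $\sigma$.
\item The light children of a run form two \emph{groups}: those to the left of the heavy path and those to the right. A far child of a non-plain key is a group by itself.
\item A far node is \emph{marked} if its group has at most $M$ members and is not a group of an open run.
\end{compactitem}
Thus a run has at most $2M$ marked children. Let $\Psi_\tau(T)$ be the number of marked nodes, and define
\[ \Psi(T)=\int_{\tau_0}^\infty\Psi_\tau(T)\,d\mu,\qquad d\mu=\frac{d\tau}{\tau\ln\tau}. \]
Note that $\mu([a,a^c])=\ln c$. A node of drop $d$ is far only for $\tau<d$, so $0\le\Psi=O(\Gamma)$.

\subsection{One threshold}

Fix $\tau$ and an access. A \emph{stretch} is a maximal sequence of consecutive pieces on one side of $s$, all with $d(y)>\tau$. The piece $\hat s$ belongs to no stretch. A stretch is \emph{short} if it has at most $M$ pieces, \emph{long} if it has more than $M^{1+2\beta}$, and \emph{medium} otherwise. Let $D_\tau$ be the number of pieces in medium stretches. We call a piece $x$

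\begin{compactitem}
\item \emph{sheltered}, if $d'(x)>\sigma$ and every $y$ attached to $x$ has $d'(y)>\tau$;
\item \emph{unstable}, if exactly one of $d(x),d'(x)$ exceeds $\tau$, or if $d(x)>\sigma$ and $x$ is not sheltered;
\item \emph{useful}, if it is sheltered, $d(x)\le\tau$, and it is the heavy child of an anchor.
\end{compactitem}
Let $U_\tau$ and $N_\tau$ be the numbers of unstable and useful pieces. If $x$ is sheltered, all nodes of $A$ with leader $x$ lie in one open run of $T'$, so none of their children is marked.

\begin{lemma}\label{lem:threshold}
With a hidden constant that does not depend on $\tau$ or $\tau_0$,
\[ N_\tau\le\Delta\Psi_\tau+D_\tau+O\bigl(MU_\tau+ML/\sigma+kM^{-\beta/2}\bigr). \]
\end{lemma}

We prove this through three claims. Call a run of $T$ that meets $P$ \emph{critical} if it is open, or if the access path goes from one of its keys to a light child. In both cases the run determines a node on the access path with drop greater than $\sigma$. So there are at most $2L/\sigma$ critical runs.

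\medskip\noindent\textbf{Claim 1.} \emph{All but $O(ML/\sigma)$ pieces in short stretches are marked in $T$.}

\smallskip
\begin{proof}
Let $y$ lie in a short stretch. If $p(y)$ is not plain, $y$ is marked. Otherwise let $Q$ be the run of $p(y)$. If $Q$ is not critical, the access path passes through all of $Q$ and leaves each of its keys by the heavy child. The group of $y$ then consists of consecutive far pieces, so it is contained in the stretch of $y$, and $y$ is marked.

If $Q$ is critical, the far pieces hanging off $Q$ lie in at most two stretches, apart from one piece at the key where the access path takes a light child. So at most $2M+1$ of them lie in short stretches.
\end{proof}

\noindent\textbf{Claim 2.} \emph{At most $O(MU_\tau+ML/\sigma)$ nodes strictly inside pieces are marked in $T'$ but not in $T$.}

\smallskip
\begin{proof}
Inside a piece $x$, only the children of the run $Q$ through $x$ can change status, and at most $2M$ of them are marked in $T'$. If $x$ is sheltered, this run is open in $T'$ and none is marked. If, in $T$, the run $Q$ has $x$ as its highest key and is not open, then its groups can only grow, and nothing is newly marked.

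Two cases remain. If $Q$ extends above $x$ in $T$, then the access path leaves $p(x)$ by a light child. So $Q$ is critical, and it determines $x$. If $Q$ is open with highest key $x$, and $x$ is not sheltered, then $d(x)>\sigma$ and $x$ is unstable.
\end{proof}

Call a piece $y$ \emph{charged} if, in $T'$, the node $y^*$ is marked or is a sibling of a useful piece. These two cases exclude each other, and both imply $d'(y)>\tau$.

\medskip\noindent\textbf{Claim 3.} \emph{Long stretches contain $O(MU_\tau+kM^{-\beta/2})$ charged pieces.}

\smallskip
\begin{proof}
Let $\lambda\le2k/M^{1+2\beta}$ be the number of long stretches, and assume $\lambda\ge1$. Put $m=M^{1+\beta}$ and call a node of $A$ \emph{big} if its gain is at least $m$. Since $M^\beta\ge2$, we have $k\ge m$, so all ancestors of $s$ are big. By (ii), the number of big nodes is
\[ r=O(km^{-1+\beta/4})=O(kM^{-1-\beta/2}). \]

A \emph{spine} is a maximal path of non-big nodes of $A$ that starts at a child of a big node and follows inner children. There are at most $2r$ spines. The \emph{wing} of a spine node $v$ consists of $\hat v$ and the subtree of its outer child. It contains no big node, and it contains $2g(v)+2\le4m$ consecutive pieces. The wings of one spine cover an interval of pieces, and different spines give disjoint intervals. A piece in no wing is a child of a big node or the inner child of the last node of a spine. There are at most $5r$ such pieces.

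Given a spine and a long stretch, take the spine nodes whose wings have all their pieces in the stretch, together with the nodes of $A$ in those wings. If this set is non-empty, call it a \emph{cluster}. A cluster $K$ is connected. The subtrees hanging off it are the pieces of its wings, which we call its \emph{members}, and the inner child of its lowest spine node, which we call its \emph{foot}. Clusters arise from intersections between two families of disjoint intervals, so there are at most $2r+\lambda$ of them. At most two wings cross the ends of any one stretch. Hence all but $5r+8m\lambda$ pieces of long stretches are members of clusters.

Let $K$ be a cluster with $u$ unstable members. For every member $y$, except possibly the leader of the root of $K$, the node $y^*$ is a light child of a node of $K$. We count the charged ones among these. Every heavy path that meets $K$ leads to a member, except for at most one that passes through the foot. All members have $d(y)>\tau>\sigma$. This has three consequences.

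First, a light child of a node of $K$ is far in $T'$ unless its leader is an unstable member or its heavy path passes through the foot. So at most $u+1$ nodes of $K$ are not plain in $T'$. Each has at most one marked child.

Second, at most $u+1$ of the heavy paths meeting $K$ have a leader that is not sheltered. Removing the non-plain nodes cuts their intersections with $K$ into at most $2u+2$ segments. Each segment lies in one run and so has at most $2M$ marked children.

Third, no member is useful. A useful child of a node of $K$ must therefore be the foot, which has two siblings.

So $K$ has $O(M(u+1))$ charged members. Summing over clusters and adding the other pieces gives $O(MU_\tau+M(r+\lambda)+m\lambda)$, as claimed.
\end{proof}

\noindent\emph{Proof of Lemma~\ref{lem:threshold}}: Let $S$ be the number of pieces in short stretches. Let $J$ and $J'$ be the numbers of marked nodes strictly inside pieces, in $T$ and in $T'$. By Claim~1,
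\[ \Psi_\tau(T)\ge J+S-O(ML/\sigma). \]
On the other hand, $\Psi_\tau(T')+N_\tau$ is at most $J'$ plus the number of charged pieces. A charged piece is unstable, lies in a stretch, or is $\hat s$. In the last case $L\ge d'(\hat s)>\sigma$. By Claims~2 and~3,
\[ \Psi_\tau(T')+N_\tau\le J+S+D_\tau+O(MU_\tau+ML/\sigma+kM^{-\beta/2}). \]
Subtracting the first inequality from the second proves the lemma.\hfill\qed

\subsection{All thresholds}

\begin{theorem}\label{thm:anchors}
Assume (ii). For every $\delta>0$ there are constants $\tau_0$ and $C$ such that the potential $\Theta=15\Psi+C\Gamma$ satisfies $\alpha\le\Delta\Theta+\delta k+O(L)$ in every access.
\end{theorem}
\begin{proof}
Let $\beta=\min\{1,\delta/100\}$. We integrate the terms of Lemma~\ref{lem:threshold} with respect to $\mu$.

The term $ML/\sigma=L\tau^{-13/16}$ integrates to $O(L)$. The term $O(kM^{-\beta/2})$ integrates to at most $\beta k$ if $\tau_0$ is large enough. We fix such a $\tau_0$.

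Next consider $D_\tau$. The stretch of a given piece shrinks as $\tau$ grows. If it is medium at both $\tau_1$ and $\tau_2>\tau_1$, then $\tau_2^{1/16}<\tau_1^{(1+2\beta)/16}$. So it is medium on a set of measure at most $\ln(1+2\beta)\le2\beta$, and $\int D_\tau\,d\mu\le4\beta k$.

Finally consider $MU_\tau$. A piece $x$ can be unstable for three reasons.
\begin{compactitem}
\item The threshold $\tau$ lies between $d(x)$ and $d'(x)$. The integral of $M$ over these $\tau$ is $O(|d(x)^{1/4}-d'(x)^{1/4}|)$.
\item We have $d'(x)\le\sigma<d(x)$. Since $\mu$ is invariant under $\tau\mapsto\sigma$ and $M=\sigma^{1/14}$, the same bound holds.
\item We have $d'(x)>\sigma$, and some $y$ attached to $x$ has $d'(y)\le\tau$. Then $d'(y)\le\tau<d'(x)^{8/7}$. So $x$ is profitable, and the integral of $M$ over these $\tau$ is $O(d'(x)^{1/14})$.
\end{compactitem}
By Lemma~\ref{lem:V}, $\int MU_\tau\,d\mu=O(V+E)$. Altogether,
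\begin{equation}\label{eq:N}
\int_{\tau_0}^\infty N_\tau\,d\mu\le\Delta\Psi+5\beta k+O(V+E+L).
\end{equation}

We now count the anchors by their heavy children $x\neq\hat s$, in four cases.
\begin{compactenum}[(1)]
\item $d(x)\le2\tau_0$. Then $x$ carries a constant fraction of the weight of $p(x)$, so the next node on the access path has drop $\Omega(1)$. There are $O(L)$ such pieces.
\item $d(x)>2\tau_0$ and $d'(x)\le d(x)/2$. Then $x$ contributes $\Omega(1)$ to $V$.
\item $x$ is profitable. There are $O(V+E)$ such pieces by Lemma~\ref{lem:V}.
\item None of the above. Put $a=d'(x)$. Then $a>\tau_0\ge2^{16}$ and $d(x)<2a$, and every $y$ attached to $x$ has $d'(y)>a^{8/7}$. So $x$ is useful for all $\tau\in[2a,a^{8/7})$. This interval has measure at least $\ln(15/14)>1/15$. Hence there are at most $15\int N_\tau\,d\mu$ such pieces.
\end{compactenum}
With (\ref{eq:N}) we obtain $\alpha\le15\Delta\Psi+75\beta k+C(V+E+L)$ for a constant $C$. By Lemma~\ref{lem:V}, this is at most $\Delta\Theta+75\beta k+O(E+L)$. By Lemma~\ref{lem:E} and the weighted AM--GM inequality, the term $O(E)$ is at most $\beta k+O(L)$.
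\end{proof}

\section{The Access Lemma}\label{sec:access}

\noindent\emph{Proof of Theorem~\ref{thm:main}}: Choose an integer $m$ with $\varphi(m)\le\eps/4$, and apply Theorem~\ref{thm:anchors} with $\delta=\eps/(8m+8)$. Lemma~\ref{lem:bends}, with $h\le L$, gives
\begin{equation}\label{eq:access}
k\le\Delta\Phi+O(L),\qquad\text{where }\ \Phi=\frac4\eps\bigl(B+(2m+2)\Theta\bigr).
\end{equation}
For fixed weights take $\omega=w_{\min}$. Then $\overline W\le3W$, so $L=O(1+\log(W/w(\hat s)))$. Also $0\le\Phi=O(n+\Gamma)=O(n(1+\log(W/w_{\min}))^{1/4})$. This is the access lemma. As in~\cite{ST85}, uniform weights give the $O(\log n)$ bound, access frequencies give static optimality, and weights $(1+|v-f|)^{-2}$ give the static finger bound for a finger $f$.

The working set bound needs a separate argument, because $\Phi$ need not be monotone in the weights. For the $t$-th of $N$ accesses, let $\rho_t$ be the number of distinct keys accessed since the previous access to the same key, counting that key. Let $\rho_t=n$ if there is no previous access. At any time, give each key the weight $\rho_t^{-2}$, where $t$ is its \emph{next} access, or $n^{-2}$ if there is none. Let $\omega=n^{-2}$.

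The $i$-th most recently accessed key has weight at most $i^{-2}$, and keys not yet accessed have weight $n^{-2}$. So the total weight is always $O(1)$. An access changes only the weight of the accessed key, which (\ref{eq:access}) allows. Each $\rho_t$ enters the value of $L$ in at most two accesses. Summing (\ref{eq:access}) bounds the total cost by $O(N+n\log n+\sum_t\log\rho_t)$.\hfill\qed

\paragraph{Local algorithms:} Under the hypotheses of~\cite{CGKMS}, $s$ is the root and (i) holds. A node $t>s$ is counted in $g(v)$, for $v\ne s$, only if the path to $t$ takes the right edge at $v$. The case $t<s$ is symmetric. So locality gives $\sum_vg(v)=O(k)$, and (ii) holds with $\varphi(m)=O(1/m)$ by Markov's inequality.

\paragraph{Path-Balance:} We prove Corollary~\ref{cor:pb} for all weight-balanced after-trees. Suppose there is a constant $\rho<1$ such that, for each node of $A$ other than the root, the subtree of either child has at most a fraction $\rho$ of the nodes of its subtree. Complete balanced trees have $\rho=2/3$.

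Apart from the root, the nodes whose subtree size lies in $[m,m/\rho)$ have disjoint subtrees. Summing a geometric series, $O(k/m)$ nodes have subtree size at least $m$. For a suitable constant $m$, at least half of the nodes therefore have subtree size less than $m$. So $A$ has $\Omega(k)$ leaves, which gives (i).

The key $s$ has $O(\log 2k)$ ancestors, and the gain of any other node is less than its subtree size. Thus, for $m\le k$, the number of nodes with gain at least $m$ is $O(k/m+\log 2k)=O(k\log(2m)/m)$. This gives (ii).\hfill\qed

\section{Weaker Tail Conditions}\label{sec:nec}

\subsection{Necessity of a tail bound}

We prove Theorem~\ref{thm:lower}. The algorithm will serve every access with $|P|\le3$, which we call \emph{tiny}, by rotating $s$ to the root. The next lemma rests on a known fact about restricted rotations~\cite{CT03}, which Levy and Tarjan~\cite{LT19} used in a similar way. We include the proof.

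\begin{lemma}\label{lem:tiny}
If two BSTs on the same keys share disjoint subtrees that contain all but $r$ keys, then $O(r)$ tiny accesses turn one into the other.
\end{lemma}
\begin{proof}
We work on the top $r$ keys and ignore the shared subtrees. Accessing a child of the root rotates it upwards. Accessing a grandchild and then the former root rotates the grandchild above its parent. The inverses of these rotations are of the same two kinds, so it suffices to reach a left-leaning path with $O(r)$ of them.

First rotate at the root until it is the smallest key. Then, while the root has a right child $x$, rotate the left child of $x$ above $x$ if there is one, and otherwise rotate $x$ to the root. In this second stage each key joins the right spine at most once and becomes the root at most once, and the left subtree of the root remains a left-leaning path.
\end{proof}

Let $K\ge4$ and $n=(K+1)^2$. Arrange the keys as
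\[ s_0<X_0<s_1<X_1<\dots<X_{K-1}<s_K<Y, \]
where the $s_i$ are single keys and the blocks $X_i$ and $Y$ have $K$ keys each. For blocks $X<t<X'$, let $Z(X,t,X')$ be the zigzag path that alternately takes the smallest unused key of $X$ and the largest unused key of $X'$, and ends in $t$. Put $C_i=Z(X_{i-1},s_i,X_i)$. For $2\le i\le K-1$, let $P_i$ be the search path
\[ s_{i-2},\quad Z(X_{i-2},s_{i-1},Y),\quad s_{i+1},\quad C_i . \]
It ends in $s_i$, has $4K+4$ nodes, and has $z=|P_i|-3$.

On $P_i$ the algorithm builds the following after-tree. The root is $s_i$. Its left child is $s_{i-2}$, whose right subtree is $C_{i-1}$. The right subtree of $s_i$ is $Z(X_i,s_{i+1},Y)$. On all other paths that are not tiny, the algorithm uses path-balance with root $s$. Every after-tree has $\Omega(|P|-z)$ leaves, since $|P|-z\le3$ on the paths $P_i$ and on tiny paths.

For $j\in\{2,3\}$ define a tree $T_j$ as follows. The root is $s_{j-2}$, and its right subtree begins with $Z(X_{j-2},s_{j-1},Y)$. Below $s_{j-1}$ comes the right-leaning path $s_{j+1},s_{j+3},\dots$, on which $s_{i+1}$ has the left subtree $C_i$. The remaining $O(K)$ keys are placed in any valid way.

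Starting from $T_j$, access $s_j,s_{j+2},\dots$, up to index at most $K-1$. By induction, the search path to $s_i$ is $P_i$. This access creates the subtree $C_{i-1}$, which the later accesses of the sweep do not touch. The sweep consists of $\Theta(K)$ accesses and costs $\Theta(K^2)$.

The resulting tree shares all but $O(1)$ of these subtrees $C_{i-1}$ with $T_{5-j}$, and they contain all but $O(K)$ keys. By Lemma~\ref{lem:tiny}, $O(K)$ tiny accesses lead to $T_{5-j}$. We can repeat this forever, at average cost $\Omega(K)=\Omega(\sqrt n)$ per access. This proves Theorem~\ref{thm:lower}.

\subsection{Slowly decaying tails}

We prove Theorem~\ref{thm:polylog}. Fix a balanced BST $R$ whose keys are the $2n+1$ leaves of the ternary view. Its depths range from $1$ to $H=O(\log n)$. Write $R_x$ for the interval of leaves in the subtree of $R$ rooted at $x$. Every interval of leaves has a unique member $x$ of least depth, and is contained in $R_x$.

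In this subsection, as in~\cite{CHH}, the heavy child of a key is the child containing its leaf of least depth in $R$. Every access path then has at most $H$ light nodes.

\begin{lemma}\label{lem:age}
Consider $N$ accesses with arbitrary after-trees and total cost $\mathcal C$. For each integer $q\ge1$, the total number of anchors is at most $\mathcal C/q+O((n+NH^2)(H+1)^q)$.
\end{lemma}
\begin{proof}
If the heavy path of an anchor $v$ ends in the leaf $x$, we say that the access \emph{feeds} $x$ with $v$. The new subtree of $v$ is then contained in $R_x$. An access feeds each leaf at most once.

We say that a key $v$ lies in an interval $J$ if $\hat v\in J$. It \emph{protrudes} from $J$ if, in addition, its subtree has a leaf outside $J$. Suppose $\hat s\notin J$. Then all keys of $P$ in $J$ protrude before the access, so the access makes no new key protrude from $J$. Moreover, a key that protrudes from $J$ and lies between two keys of $P$ in $J$ is itself on $P$. Otherwise it would be in a piece between them, and its subtree would be contained in $J$.

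The \emph{side intervals} of an access are the maximal intervals $R_y$ that do not contain $\hat s$. There are at most $H+1$ of them. The access \emph{touches} $x$ if a key of $P$ lies in $R_x$. It \emph{resets} $x$ if $R_x$ contains $\hat s$, or the first or last key of $P$ in some side interval. An access resets $O(H^2)$ leaves. If it touches $x$ without resetting it, and $J\supseteq R_x$ is its side interval, then by the previous paragraph
\begin{equation}\label{eq:all}
\text{every key in $R_x$ that protrudes from $J$ is on $P$.}
\end{equation}

Cut the sequence of accesses that touch $x$ at those that reset $x$, and call the remaining parts the \emph{phases} of $x$. Over all $x$ there are $O(n+NH^2)$ phases, and $O(NH^2)$ feedings outside phases.

Let $t_1<t_2<\cdots$ be the accesses of a phase of $x$. Let $J_i\supseteq R_x$ be the side interval of $t_i$, and let $h_i$ be the depth of its root in $R$. For $l\le j$, say that $l$ \emph{dominates} $j$ if $h_l\ge h_i$ for all $i\in[l,j]$. The \emph{signature} of $j$ lists the values $h_l$ of the dominating indices, in order of $l$. The signature of $j+1$ arises from that of $j$ by deleting the trailing entries smaller than $h_{j+1}$ and appending $h_{j+1}$. So signatures increase strictly in lexicographic order. Hence at most $(H+1)^q$ accesses of the phase have a signature of length at most $q$.

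It remains to show that the signature lengths of all feedings sum to at most $\mathcal C$. Suppose $t_j$ feeds $x$ with $v$, and $l$ dominates $j$. For $i\in[l,j]$ we have $J_l\subseteq J_i$, so the key accessed at $t_i$ is not in $J_l$. The other accesses between $t_l$ and $t_j$ do not touch $x$, so they leave the subtree of $v$ unchanged. Thus $v$ cannot start to protrude from $J_l$ in this period. It does protrude just before $t_j$, hence from just before $t_l$ onwards. By (\ref{eq:all}), $v$ is on the search path of $t_l$. After $t_j$ it no longer protrudes, since its subtree lies in $R_x\subseteq J_l$.

Charge this entry of the signature to the pair $(t_l,v)$. The pair determines $J_l$, as the side interval of $t_l$ containing $v$. It also determines $t_j$, as the first access from $t_l$ on after which $v$ does not protrude from $J_l$. So no pair is charged twice, and there are $\mathcal C$ pairs.
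\end{proof}

In case (a) of Theorem~\ref{thm:polylog} there are at least $\eps\mathcal C$ anchors in total. In case (b), choose $m$ with $\varphi(m)\le\eps/4$ and sum Lemma~\ref{lem:bends} over all accesses. This gives at least $(\eps\mathcal C/2-n-2NH)/(2m+2)$ anchors. In either case, Lemma~\ref{lem:age} with a large enough constant $q$ yields $\mathcal C=O((N+n)\log^{q+2}n)$.\hfill\qed

\paragraph{Open Questions:} Does a linear number of leaves, with no other assumption, imply $O(\log n)$ amortized cost? Does Theorem~\ref{thm:main} hold for $\varphi(m)=m^{-\gamma}$ with any $\gamma>0$, or even for every $\varphi$ that tends to zero? Our proof needs an exponent close to $1$ in Claim~3, where it prevents a long stretch from being cut into many short groups.

\end{document}
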